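\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sU}{\mathscr U}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rec}{rec}
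\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\title{Degenerations of toric varieties over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25, 14D06, 14T20}

\begin{document}

\begin{abstract}
We construct proper flat degenerations of toric varieties over every commutative ring, extending the work of Mumford, Gubler and Foster--Ranganathan over valuation rings. The input is a polyhedral complex with a multiplicative cocycle on its edges. Our main theorem describes all fibers, and shows that over a henselian local ring every equivariant degeneration with geometrically reduced fibers arises in this way, from essentially unique data. Over a normal local domain we also classify normal degenerations with non-reduced fibers. No Noetherian or projectivity hypothesis is needed.
\end{abstract}

\maketitle

\section{Introduction}

Proper toric schemes over a discrete valuation ring correspond to complete rational polyhedral complexes, by work of Mumford \cite[Chapter IV]{KKMS}. Gubler \cite{Gub13} carried the construction over to all valuation rings of rank one, and Gubler and Soto \cite{GS15} proved the matching classification. Foster and Ranganathan \cite{FR16} constructed toric degenerations over valuation rings of finite rank, described their fibers, and asked for a classification.

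In this article we remove the assumption that the base is a valuation ring. A general ring has no value group in which to place the vertices of a complex. We therefore record the edges instead, and allow their lengths to be zero divisors or nilpotents.

\subsection{Degenerations over valuation rings}

Fix a lattice $M$ of rank $n\ge1$ with dual $N$, and let $T=\Spec\ZZ[M]$. Toric varieties are normal and separated. Let $R$ be a valuation ring of finite rank, with fraction field $K$ and value group $\Gamma$. To a complete $\Gamma$-admissible fan $\Sigma$, the paper \cite{FR16} attaches a flat $R$-scheme $\sY(\Sigma)$, and one recession complex for each prime of $R$.

\begin{theorem}[Foster--Ranganathan \cite{FR16}]\label{thm:FR}
Each reduced fiber of $\sY(\Sigma)$ is a union of toric varieties meeting along invariant strata. Its components are the toric varieties of the stars of the vertices in the corresponding recession complex. The generic fiber is toric, and all fibers are reduced when $K$ is algebraically closed.
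\end{theorem}

The theorem in \cite{FR16} also asserts that $\sY(\Sigma)$ is proper. This requires a finiteness condition, which we determine in Theorem~\ref{thm:normal}.

\subsection{Cocycles on a polyhedral complex}

A \emph{complex} is a finite polyhedral complex $\cP$ of pointed rational polyhedra with support $N_\RR$. Its vertex set is $V$. For a point $v$ of a cell $Q$, put $\cone_vQ=\RR_{\ge0}(Q-v)$. An \emph{equivalence} of complexes is an isomorphism of face posets that preserves $\cone_vQ$ for every cell $Q$ and vertex $v$ of $Q$. An \emph{edge} $e:v\to v'$ is an oriented bounded $1$-cell. We write $n_e\in N$ for its primitive direction and $\bar e$ for its reverse.

\begin{definition}
A \emph{cocycle} $m$ on $\cP$ over a ring $R$ assigns to each edge $e$ a homomorphism of monoids
\[
m_e:\{u\in M:\pair{u}{n_e}\ge0\}\longrightarrow(R,\cdot),
\]
subject to two conditions.
\begin{itemize}
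\item[(C1)] $m_{\bar e}(-u)=m_e(u)$.
\item[(C2)] Suppose that two paths of edges $p,p'$ with the same initial vertex and the same final vertex make up the boundary of a bounded $2$-cell. If $u\in M$ is nondecreasing along both, then $\prod_{e\in p}m_e(u)=\prod_{e\in p'}m_e(u)$.
\end{itemize}
\end{definition}

The \emph{edge parameter} $t_e$ is the value of $m_e$ at any $u$ with $\pair{u}{n_e}=1$. It is well defined up to a unit, and in general $m_e(u)$ is a unit times $t_e^{\pair{u}{n_e}}$. If $t_e$ is a unit, then $m_e$ extends to a point of $T(R)$. A cocycle over a local ring is \emph{strict} if no $t_e$ is a unit. Mumford's model of a complex with $V\subset N$, over a discrete valuation ring with uniformizer $\varpi$, will correspond to $m_e(u)=\varpi^{\pair{u}{v'-v}}$.

Cocycles are the points of an affine scheme $Z(\cP)$ of finite type over $\ZZ$, cut out by binomials in a product of copies of $\mathbb A^1\times\mathbb G_m^{n-1}$. The torus $T^V$ acts on it by
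\[
(g\cdot m)_e(u)=\chi^u(g_{v'})\,m_e(u)\,\chi^u(g_v)^{-1}\qquad(e:v\to v').
\]

For a prime $\fp\subset R$, a \emph{$\fp$-cluster} is a connected component $C\subset V$ of the graph formed by the edges with $t_e\notin\fp$. For a cell $Q$ meeting $C$, set
\[
Q^C=\bigcap_{v\in Q\cap C}(v+\cone_vQ).
\]
We show in Section~\ref{sec:tilted} that these polyhedra form a complex $\cP^C$, again with support $N_\RR$.

\subsection{Models over arbitrary rings}

A \emph{family} over $R$ is a proper, flat, finitely presented $R$-scheme with an action of $T$. Isomorphisms of families are equivariant. In Section~\ref{sec:models} we attach an $R$-scheme $\sY(\cP,m)$ to each cocycle. The construction commutes with base change, and depends on $\cP$ only up to equivalence.

\begin{mainthm}
Let $R$ be any ring and $m$ a cocycle on a complex $\cP$ over $R$. Then $\sY(\cP,m)$ is a family over $R$, with the following properties.
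\begin{itemize}
\item[\bf(i)] Every fiber is geometrically reduced, and is a union of toric varieties meeting along invariant strata.
\item[\bf(ii)] The irreducible components of the fiber over $\fp$ are in bijection with the $\fp$-clusters. The component of $C$ is the toric variety of the recession fan of $\cP^C$.
\item[\bf(iii)] The fiber over $\fp$ is irreducible if and only if no $t_e$ lies in $\fp$. It is then the toric variety of the recession fan of $\cP$.
\end{itemize}
Conversely, let $X$ be a family over a henselian local ring $R$ with residue field $k$.
\begin{itemize}
\item[\bf(iv)] If $X_k$ is geometrically reduced and some fiber of $X$ is a toric variety with torus $T$, then $X\cong\sY(\cP,m)$ for a complex $\cP$ and a strict cocycle $m$. The complex is unique up to a unique equivalence, and $m$ is unique up to $T(R)^V$. The automorphism group of $X$ is the stabilizer of $m$.
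\item[\bf(v)] For every cocycle $m_0$ over $k$, every isomorphism $\sY(\cP,m_0)\to X_k$ lifts to an isomorphism $\sY(\cP,m)\to X$, where $m$ is a lift of $m_0$.
\end{itemize}
\end{mainthm}

Thus $Z(\cP)$ is a versal base for equivariant deformations at each of its points. Over a general base scheme the classification holds \'etale locally, and the schemes $Z(\cP)$ form an atlas of an algebraic stack (Corollary~\ref{cor:global}). The henselian hypothesis cannot be dropped (Example~\ref{ex:hensel}).

\begin{remark}
Beyond valuation rings, the closest earlier work is Alexeev's \cite[Section 2]{Ale02}. He treats projective stable toric varieties with an ample divisor over locally Noetherian bases, covers their moduli stack by quotients of spectra of semigroup algebras, and finds that it can be reducible. For affine analogues, see \cite{CP13}. Olsson \cite{Ols08} and Ascher and Molcho \cite{AM16} isolate main components by means of logarithmic structures. Conditions on the edges of each $2$-face, similar to (C2), appear in the work of Altmann \cite{Alt97} and of Gross and Siebert \cite{GrS06}.

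The Main Theorem uses neither a polarization nor a logarithmic structure, and its equations involve only edges and $2$-cells. Since no $\operatorname{Proj}$ construction is available, one must show that the affine charts glue without monodromy and that the result is proper. This is the role of the complexes $\cP^C$.
\end{remark}

\subsection{Non-reduced fibers over normal domains}

Let $R$ be a normal local domain with fraction field $K$. Put $\Gamma=K^\times/R^\times$, written additively, and let $\nu:K^\times\to\Gamma$ be the projection. The group $\Gamma$ is torsion-free. We order $\Gamma_\QQ$ partially, by declaring $\gamma\ge0$ if a positive multiple of $\gamma$ lies in $\nu(R\smallsetminus0)$. Set
\[
I(\gamma)=\{a\in K^\times:\nu(a)+\gamma\ge0\}\cup\{0\}.
\]
A \emph{$\Gamma$-rational complex} is a complex $\cP$ with a map $w:V\to N\otimes\Gamma_\QQ$ such that $w(v')-w(v)=n_e\otimes\ell_e$ with $\ell_e>0$, for every edge $e:v\to v'$. We take such pairs up to equivalences that preserve $w$. The spectra of the algebras
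\[
R[M]^Q=\bigoplus_{u\in\rec(Q)^\vee\cap M}\ \Big(\bigcap_{v\in Q\cap V}I\big(\pair{u}{w(v)}\big)\Big)\chi^u
\]
glue to an $R$-scheme $\sY(\cP,w)$. For a prime $\fp$, let $\Gamma_\fp=K^\times/R_\fp^\times$, and let $w_\fp$ be the image of $w$ over $\Gamma_\fp$.

\begin{theorem}\label{thm:normal}
Let $R$ be a normal local domain and $(\cP,w)$ a $\Gamma$-rational complex.
\begin{itemize}
\item[\bf(i)] The scheme $\sY(\cP,w)$ is normal, separated and universally closed over $R$. It is proper if and only if the modules $I(\pair{u}{w(v)})$, for $u\in M$ and $v\in V$, are finitely generated. It is flat and proper if and only if they are principal.
\item[\bf(ii)] The components of the fiber over $\fp$ are in bijection with the points $x\in w_\fp(V)$. The reduced component of $x$ is the toric variety of the recession fan of $\cP^C$, where $C=w_\fp^{-1}(x)$, with character lattice $M_x=\{u\in M:\pair{u}{x}\in\Gamma_\fp\}$. The fiber is reduced if every $M_x$ equals $M$. The converse holds when $\sY(\cP,w)$ is proper.
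\item[\bf(iii)] Let $X$ be any proper flat $R$-scheme with a $T$-action, whose generic fiber is integral and contains $T_K$ as an open orbit. Then the normalization of $X$ is isomorphic, by a map that is the identity on $T_K$, to the model of a unique $\Gamma$-rational complex.
\end{itemize}
\end{theorem}

In particular, normal proper flat toric schemes over $R$ correspond bijectively to the $\Gamma$-rational complexes whose modules $I(\pair{u}{w(v)})$ are principal. Theorem~\ref{thm:FR} is a special case of part (ii); see Remark~\ref{rem:FR}. We do not treat non-proper degenerations. Nor do we classify non-normal degenerations with non-reduced fibers, beyond describing their normalizations in part (iii).

\section{Polyhedral geometry of complete complexes}

\subsection{Normal fans}

Let $Q$ be a pointed polyhedron and $v$ a vertex. The cone $\sigma_{Q,v}=(\cone_vQ)^\vee$ consists of the $u\in M_\RR$ whose minimum on $Q$ is attained at $v$. These full-dimensional cones, which may contain lines, are the maximal cones of the normal fan of $Q$. Their union is $\omega_Q=\rec(Q)^\vee$. We use the following standard facts.
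\begin{itemize}
\item[(P1)] If $u\in\omega_Q$, then from every vertex there is a path of edges, strictly decreasing for $u$, to a vertex where $u$ is minimal.
\item[(P2)] The graph of edges of $Q$ is connected. The vertices of a polytope lying in an open half-space span a connected subgraph.
\item[(P3)] Let $F$ be a face of a rational $Q$, and let $u_F\in M$ be minimal exactly along $F$. Then $\sigma_{F,v}=\sigma_{Q,v}-\RR_{\ge0}u_F$ for each vertex $v$ of $F$.
\item[(P4)] An unbounded pointed polyhedron deformation retracts onto its relative boundary. Hence the union of the bounded cells of a complex is contractible.
\end{itemize}

\begin{lemma}\label{lem:rigid}
Every equivalence of a complex with itself is the identity.
\end{lemma}

\begin{proof}
Equivalences preserve recession cones. Some cell has a full-dimensional recession cone, and no other cell has the same one, since their interiors would meet. So this cell is fixed. A vertex $v$ of a given cell $Q$ is determined by $\cone_vQ$, and so is a cell $Q$ through a given vertex $v$. The lemma follows because the face poset is connected.
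\end{proof}

\subsection{A local criterion for completeness}

\begin{lemma}\label{lem:develop}
Let $(Q_i)_{i\in I}$ be pointed polyhedra in $N_\RR$ indexed by a finite, nonempty, connected poset. Assume the following.
\begin{itemize}
\item[(a)] For each $i$, the map $j\mapsto Q_j$ is an isomorphism from $I_{\le i}$ to the poset of nonempty faces of $Q_i$.
\item[(b)] For each minimal $v\in I$, the map $i\mapsto\cone_vQ_i$ is a bijection from $I_{\ge v}$ to a complete fan.
\end{itemize}
Then the relative interiors $Q_i^\circ$ partition $N_\RR$. In particular, the $Q_i$ form a polyhedral complex with face poset $I$.
\end{lemma}

\begin{proof}
Glue the $Q_i$ along faces. This gives a connected space $E$, which as a set is $\coprod Q_i^\circ$, and a map $f:E\to N_\RR$. Fix $x\in N_\RR$. Choose an open ball $D$ around $x$ so small that each $Q_j$ meeting $D$ contains $x$ and agrees on $D$ with $x+\cone_xQ_j$. Each such $Q_j$ has exactly one face with $x$ in its relative interior. So $f^{-1}(D)$ is the disjoint union of the relatively closed sets
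\[
E_i=\coprod_{j\ge i}(Q_j^\circ\cap D),\qquad\text{for those $i$ with }x\in Q_i^\circ .
\]
Choose a minimal $v\le i$. By (a) and (b), the indices $j\ge i$ correspond to the cones of the fan at $v$ that contain $\cone_vQ_i$. Moreover $\cone_xQ_j$ is the sum of $\cone_vQ_j$ and the span of $\cone_vQ_i$. Since the fan is complete, the relative interiors of these sums partition $N_\RR$. Thus $E_i\to D$ is a closed continuous bijection. Hence $f$ is a covering map, and therefore a homeomorphism.
\end{proof}

\section{Tilted algebras and clusters}\label{sec:tilted}

Throughout this section, $m$ is a cocycle on $\cP$ over a ring $R$.

\subsection{The tilted algebra of a cell}

For $Q\in\cP$ and $u\in\omega_Q\cap M$, let $B_{Q,u}$ be the module of tuples $(b_v)$ of elements of $R$, indexed by the vertices of $Q$, such that
\begin{equation}\label{eq:rel}
b_{v'}=m_e(u)\,b_v\quad\text{for every edge $e:v\to v'$ of $Q$ with $\pair{u}{n_e}\ge0$.}
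\end{equation}
Put $B_Q=\bigoplus_uB_{Q,u}$. The maps $\pi_v:B_Q\to R[M]$, given in degree $u$ by $b\mapsto b_v\chi^u$, embed $B_Q$ in $\prod_vR[M]$.

This makes $B_Q$ a subring. Indeed, let $b,b'$ have degrees $u,u'$ with $\pair{u+u'}{n_e}\ge0$. Relation \eqref{eq:rel} for $bb'$ is clear if $u$ and $u'$ are both nonnegative on $n_e$. If $\pair{u'}{n_e}<0$, then (C1) gives $b'_v=m_e(-u')b'_{v'}$, so
\[
b_{v'}b'_{v'}=m_e(u+u')\,m_e(-u')\,b_vb'_{v'}=m_e(u+u')\,b_vb'_v .
\]

\begin{proposition}\label{prop:free}
If $u\in\sigma_{Q,v_0}\cap M$, then $b\mapsto b_{v_0}$ is an isomorphism $B_{Q,u}\to R$.
\end{proposition}

\begin{proof}
Choose a generic $u'$ in the interior of $\sigma_{Q,v_0}$, close to $u$. Then $u'$ takes distinct values at the vertices, is minimal only at $v_0$, and is positive on $\rec(Q)\smallsetminus0$. Call an edge \emph{rising} if $u'$ increases along it. Every rising edge has $\pair{u}{n_e}\ge0$, and every edge with $\pair{u}{n_e}>0$ is rising. When $\pair{u}{n_e}=0$, the relations \eqref{eq:rel} for $e$ and $\bar e$ are equivalent. So it suffices to impose \eqref{eq:rel} on rising edges.

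Given $b_{v_0}$, we solve for the $b_v$ in increasing order of $u'$. Let $v\ne v_0$. The rising edges ending at $v$ correspond to those vertices of a cross-section of $\cone_vQ$ on which $u'$ is negative. There is at least one, and each prescribes a value of $b_v$. By (P2), to see that these values agree it suffices to compare two such edges lying in a common $2$-face $F$. Then $u'$ is maximal on $F$ at $v$, so $F$ is bounded. The two edges end the two boundary paths from the lowest vertex of $F$ to $v$. Both paths are rising, and \eqref{eq:rel} already holds on their earlier edges. By (C2), the two values agree.
\end{proof}

For $u\in\sigma_{Q,v}\cap M$, let $x_v^u$ be the generator of $B_{Q,u}$ with $\pi_v(x^u_v)=\chi^u$. Then $x_v^ux_v^{u'}=x_v^{u+u'}$, so $B_Q$ is finitely generated by Gordan's lemma. It is free over $R$, and its formation commutes with base change. Being pulled back from the Noetherian scheme $Z(\cP)$, it is finitely presented. Put $\sU(Q)=\Spec B_Q$. The grading gives an action of $T$, and $\sU(v)=T_R$.

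\begin{lemma}\label{lem:face}
If $F$ is a face of $Q$, then forgetting the vertices outside $F$ identifies $B_F$ with $B_Q[1/x]$, where $x$ generates $B_{Q,u_F}$.
\end{lemma}

\begin{proof}
The image of $x$ is a unit, since $\pm u_F\in\sigma_{F,v}$ for every vertex $v$ of $F$. Let $u\in\sigma_{F,v}\cap M$. For large $j$ we have $u+ju_F\in\sigma_{Q,v}$ by (P3), so $B_Q\to B_F$ is bijective in degree $u+ju_F$. If $u\notin\omega_F$, then both rings vanish in all the degrees $u+ju_F$.
\end{proof}

In particular, $\pi_v$ defines an equivariant open immersion $\iota_v:T_R\to\sU(Q)$. The union $\sU(Q)^\circ$ of the images is schematically dense, because $B_Q\subset\prod_vR[M]$. If $e:v\to v'$ is an edge of $Q$ and $t_e$ is a unit, then \eqref{eq:rel} gives
\begin{equation}\label{eq:translate}
\iota_{v'}(y)=\iota_v(m_e\,y).
\end{equation}

\begin{example}\label{ex:domain}
Let $R$ be a domain with fraction field $K$. Suppose that there are points $w_v\in T(K)$ with $m_e=w_{v'}/w_v$ for every edge $e:v\to v'$. By (P2), the map $a\chi^u\mapsto(a\chi^u(w_v))_v$ gives an isomorphism
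\[
\Big\{\sum a_u\chi^u\in K[\omega_Q\cap M]:\ a_u\chi^u(w_v)\in R\text{ for all $u$ and all vertices $v$ of $Q$}\Big\}\cong B_Q .
\]
Over a valuation ring, this is the tilted algebra of \cite{Gub13,FR16}.
\end{example}

\subsection{The complex of a cluster}

In the next two statements $R=k$ is a field. Define the \emph{clusters of a cell} $Q$ by using only the edges of $Q$ with $t_e\ne0$. For such a cluster $c$, put $\omega_{Q,c}=\bigcup_{v\in c}\sigma_{Q,v}$.

\begin{lemma}\label{lem:affinefiber}
The cone $\omega_{Q,c}$ is convex, and $\pi_v(B_Q)=k[\omega_{Q,c}\cap M]$ for $v\in c$. The scheme $\sU(Q)$ is reduced, and its irreducible components are the toric varieties $\Spec k[\omega_{Q,c}\cap M]$, one for each cluster $c$ of $Q$. Its $n$-dimensional orbits are the $\sU(v)$, and two of these coincide exactly when the vertices lie in the same cluster.
\end{lemma}

\begin{proof}
We have $\pi_v(B_Q)=k[S]$ for a monoid $S\subset M$. By \eqref{eq:translate}, $S$ depends only on $c$, so it contains $\omega_{Q,c}\cap M$. Conversely, let $u\in S$, and follow a strictly decreasing path from $v$ to a vertex $v_0$ with $u\in\sigma_{Q,v_0}$. The $v$-coordinate of $x_{v_0}^u$ is nonzero. It is also a unit times a product of positive powers of the parameters along the path. Hence these parameters are nonzero, and $v_0\in c$.

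So $S=\omega_{Q,c}\cap M$, and $\omega_{Q,c}$ is convex. The kernels of the $\pi_v$ are primes with zero intersection. They are incomparable for different clusters, since the cones $\omega_{Q,c}$ have disjoint interiors. The remaining claims follow.
\end{proof}

Let $C$ be a cluster of $\cP$. A \emph{placement} of $C$ is a map $w:C\to N_\RR$ with $w(v')-w(v)\in\RR_{\ge0}n_e$ for every edge $e:v\to v'$ in $C$ with $t_e\ne0$. It is \emph{positive} if all these differences are nonzero. The inclusion $C\subset N_\RR$ is a positive placement. For a cluster $c\subset C$ of a cell $Q$, set
\[
Q^c(w)=\conv w(c)+\omega_{Q,c}^\vee .
\]

\begin{proposition}\label{prop:cluster}
For every placement, $Q^c(w)=\bigcap_{v\in c}(w(v)+\cone_vQ)$. If $Q$ meets $C$, then $Q\cap C$ is a single cluster of $Q$, so we may write $Q^C(w)$. If $w$ is positive, then $Q\mapsto Q^C(w)$ is an isomorphism from the poset of cells meeting $C$ to a polyhedral complex with support $N_\RR$.
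\end{proposition}

\begin{proof}
Let $v\neq v'$ be in $c$, and let $u\in M$ be interior to $\sigma_{Q,v}$. As in the last proof, a strictly decreasing path from $v'$ ends at $v$ and has nonzero parameters. Thus $\pair{u}{w(v')}\ge\pair{u}{w(v)}$, strictly if $w$ is positive. So each $u\in\sigma_{Q,v}$ has minimum $\pair{u}{w(v)}$ on $Q^c(w)$, while each $u\notin\omega_{Q,c}$ is unbounded below. This gives the first formula. Also, if there is an edge $e:v\to v'$ and $u$ is interior to $\sigma_{Q,v}$, then $m_e(u)\chi^u=\pi_{v'}(x_v^u)\ne0$. Hence every edge with both ends in $c$ has $t_e\ne0$.

Now let $w$ be positive. The points $w(v)$, for $v\in c$, are distinct vertices of $Q^c(w)$, whose normal cones contain the $\sigma_{Q,v}$. As the latter cover $\omega_{Q,c}$, they are the normal cones. So the faces of $Q^c(w)$ correspond to the faces $F$ of $Q$ that meet $c$. The face corresponding to $F$ has vertices $w(v)$ for $v\in F\cap c$, with cones $\cone_vF$. Its graph is connected, so by the previous paragraph $F\cap c$ is a cluster of $F$. The face is therefore $F^{F\cap c}(w)$.

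Let $I$ be the set of pairs $(Q,c)$ with $c\subset C$ a cluster of $Q$, ordered by inclusion in both entries. It is connected, and we have just verified hypothesis (a) of Lemma~\ref{lem:develop} for the polyhedra $Q^c(w)$. The elements above a vertex $v$ correspond to the cells of $\cP$ through $v$, with the same cones. This gives (b). So the relative interiors of the $Q^c(w)$ partition $N_\RR$.

Finally, take $w$ to be the inclusion. Then $Q^c(w)$ contains $Q$ and has the same dimension. Hence there is at most one $c$ for each $Q$.
\end{proof}

For the inclusion placement we obtain the complex $\cP^C$ of the introduction.

\begin{corollary}\label{cor:monodromy}
Let $(R,\fm)$ be local, and let $C$ be an $\fm$-cluster. There are points $g_v\in T(R)$, for $v\in C$, such that $m_e=g_{v'}/g_v$ for every edge $e:v\to v'$ with both ends in $C$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:cluster} over the residue field, the parameters of these edges are units. The polyhedron $Q^C$ is bounded exactly when $\omega_{Q,Q\cap C}=M_\RR$, that is, when $Q$ is bounded and all its vertices lie in $C$. In that case $Q^C=Q$. By (P4) applied to $\cP^C$, the union of these cells is simply connected. By (C1) and (C2), the $m_e$ form a cellular $1$-cocycle on it with values in $T(R)$. This cocycle is therefore a coboundary.
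\end{proof}

\section{Models associated to cocycles}\label{sec:models}

\subsection{Gluing}

A \emph{zigzag} is a sequence $z=(Q_0,\dots,Q_r)$ of cells in which consecutive terms are comparable. Composing the open immersions of Lemma~\ref{lem:face} and their partial inverses gives an open immersion $\varphi_z:W_z\to\sU(Q_r)$, defined on an invariant open subset $W_z\subset\sU(Q_0)$.

\begin{lemma}\label{lem:glue}
If $Q_r=Q_0$, then $\varphi_z$ is the inclusion.
\end{lemma}

\begin{proof}
By schematic density, it suffices to compare the two maps on the local ring of a point $y\in W_z\cap\sU(Q_0)^\circ$. Localize $R$ at the prime below $y$. Say $y\in\sU(v)$, and let $C$ be the cluster of $v$. Choose points $g_{v'}$ as in Corollary~\ref{cor:monodromy}. For a cell $Q$ meeting $C$, define $j_Q:T_R\to\sU(Q)$ by
\[
j_Q(s)=\iota_{v'}(g_{v'}^{-1}s),\qquad v'\in Q\cap C .
\]
This is independent of $v'$, by \eqref{eq:translate} and Proposition~\ref{prop:cluster}. So the $j_Q$ are compatible with the face maps.

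The successive images of $y$ along the zigzag lie in $n$-dimensional orbits of the closed fiber. By induction and Lemma~\ref{lem:affinefiber}, each $Q_i$ meets $C$, and the image of $y$ in $\sU(Q_i)$ lies in $j_{Q_i}(T_R)$. Hence $j_{Q_0}(T_R)\subset W_z$ and $\varphi_z\circ j_{Q_0}=j_{Q_r}$. For $Q_r=Q_0$ this is the claim.
\end{proof}

By the lemma, the maps $\varphi_z$ for the various zigzags from $Q$ to $Q'$ agree on overlaps. Their unions form a gluing datum for the schemes $\sU(Q)$.

\begin{definition}
The \emph{model} of $m$ is the glued scheme $\sY(\cP,m)=\varinjlim_{Q\in\cP}\sU(Q)$.
\end{definition}

It is flat over $R$ and carries an action of $T$. Its formation commutes with base change, because that of $W_z$ does. Hence it is pulled back from $Z(\cP)$ and is finitely presented. For $g\in T(R)^V$, rescaling the coordinates $b_v$ gives an isomorphism
\[
\theta_g:\sY(\cP,m)\longrightarrow\sY(\cP,g\cdot m),\qquad\theta_g(\iota_v(y))=\iota_v(g_v^{-1}y),
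\]
which preserves each $\sU(Q)$.

Over a field, the open sets $\sU(v)$ for $v$ in a cluster $C$ all coincide with a single orbit $T_C\subset\sY(\cP,m)$. The proof of Lemma~\ref{lem:glue} shows that the $T_C$ are pairwise disjoint, and that $T_C$ meets $\sU(Q)$ only if $Q$ meets $C$.

\subsection{Properness and fibers}

We use the refined valuative criterion \cite[Tag 0CM1]{Stacks}. Let $Y\to S$ be a morphism of finite type between Noetherian schemes, and let $Y^\circ\subset Y$ be dense and open. Suppose that for every discrete valuation ring $O$ over $S$, with fraction field $L$, every $S$-morphism $\Spec L\to Y^\circ$ extends uniquely to $\Spec O\to Y$. Then $Y\to S$ is proper.

\begin{theorem}\label{thm:proper}
The scheme $\sY(\cP,m)$ is proper over $R$.
\end{theorem}

\begin{proof}
We may work over $Z(\cP)$ and take $Y^\circ=\bigcup_v\sU(v)$. So let $m$ be a cocycle over $O$, let $C$ be a cluster over $L$, and let $y\in T_C(L)$. For $v\in C$, write $y=\iota_v(y_v)$ and put $w(v)=-\ord(y_v)\in N$. By \eqref{eq:translate}, $w(v')-w(v)=\ord(t_e)\,n_e$ along the edges of $C$. Thus $w$ is a placement, though perhaps not a positive one.

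Any extension of $y$ factors through some $\sU(Q)$ with $Q$ meeting $C$. Homogeneous elements of $B_Q$ of degree outside $\omega_{Q,Q\cap C}$ vanish at $y$. For $v\in Q\cap C$ and $u\in\sigma_{Q,v}\cap M$, the value of $x_v^u$ at $y$ has order $-\pair{u}{w(v)}$. By Proposition~\ref{prop:cluster}, $y$ extends to $\sU(Q)$ exactly when $Q$ belongs to
\[
J=\{Q:\ Q\cap C\ne\emptyset,\ 0\in Q^C(w)\}.
\]
The extension to $\sU(Q)$ is unique, and comparable elements of $J$ give the same extension. It remains to show that the poset $J$ is nonempty and connected.

For $\epsilon>0$, the placement $w_\epsilon(v)=w(v)+\epsilon v$ is positive. The Hausdorff distance between $Q^C(w_\epsilon)$ and $Q^C(w)$ tends to $0$ with $\epsilon$. Choose a small open ball $D$ around $0$, and then a small $\epsilon$. Then $J$ consists of exactly those $Q$ for which $Q^C(w_\epsilon)$ meets $D$. The polyhedra $Q^C(w_\epsilon)$ form a polyhedral complex with support $N_\RR$, and $D$ is connected. So $J$ is nonempty and connected.
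\end{proof}

\begin{proof}[Proof of parts {\bf(i)}, {\bf(ii)} and {\bf(iii)} of the Main Theorem]
We now know that $\sY(\cP,m)$ is a family. To describe its fibers, we may assume that $R$ is a field $k$. By Lemma~\ref{lem:affinefiber} and base change, $\sY(\cP,m)$ is geometrically reduced, and its components are the closures of the orbits $T_C$. The closure of $T_C$ is separated. It is covered by the affine toric varieties of the cones $\omega_{Q,Q\cap C}^\vee=\rec(Q^C)$, so it is the toric variety of the recession fan of $\cP^C$. Intersections of components are closed and invariant. This proves (i) and (ii).

If all $t_e$ are nonzero, then $V$ is a single cluster by (P4), and $\cP^V=\cP$. Conversely, if $V$ is a single cluster, then every $t_e$ is nonzero by Proposition~\ref{prop:cluster}. This proves (iii).
\end{proof}

\section{Classification of degenerations}\label{sec:class}

We use freely that families and isomorphisms between them descend along filtered colimits of rings \cite[IV, \S8 and 11.2.6]{EGA}. We also use Mumford's classification \cite[IV.3]{KKMS}, \cite[Section 3.5]{BPS14}: a normal proper toric scheme over a discrete valuation ring is covered by the spectra of the tilted algebras of a complex, and its special fiber is reduced exactly when all vertices lie in $N$. Note that two separated integral schemes with the same function field are isomorphic if they are covered by the spectra of the same subrings.

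\subsection{From charts to cocycles}

\begin{proposition}\label{prop:recognize}
Let $X$ be a family over a local ring $R$ with residue field $k$. For $Q\in\cP$, let $X_Q=\Spec A_Q$ be an invariant open subset with $A_{Q,0}=R$, such that $X_F\subset X_Q$ whenever $F\subset Q$. Suppose that over some field $k'\supset k$ there is an isomorphism $\sY(\cP,m_0)\to X_{k'}$ taking each $\sU(Q)$ to $(X_Q)_{k'}$.

Then there exist equivariant isomorphisms $T_R\to X_v$ for $v\in V$. For each choice of them, there are a unique cocycle $m$ and a unique isomorphism $f:\sY(\cP,m)\to X$ that extends them and takes each $\sU(Q)$ to $X_Q$. Over $k'$, the cocycle $m$ lies in the orbit of $m_0$.
\end{proposition}

\begin{proof}
Each $A_{Q,u}$ is finitely generated over $A_{Q,0}=R$ and flat, hence free. Its rank can be read off over $k'$: it is $1$ for $u\in\omega_Q$, and $0$ otherwise. The product of generators of $A_{v,u}$ and $A_{v,-u}$ is a unit of $R$, so $A_v\cong R[M]$ as graded algebras. Fix such isomorphisms, and let $\pi_v:A_Q\to R[M]$ be the restriction maps. The map $\pi_v$ is bijective in each degree $u\in\sigma_{Q,v}$, since it is so over $k'$.

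For an edge $e:v\to v'$ and $\pair{u}{n_e}\ge0$, we are forced to define $m_e(u)$ by
\[
\pi_{v'}(x)=m_e(u)\,\pi_v(x)\qquad(x\in A_{e,u}).
\]
This is multiplicative in $u$. Choose $x\in A_{e,u}$ and $x'\in A_{e,-u}$ with $\pi_v(x)=\chi^u$ and $\pi_{v'}(x')=\chi^{-u}$. As $xx'\in R$, we get $m_{\bar e}(-u)=\pi_v(xx')=\pi_{v'}(xx')=m_e(u)$, which is (C1). In the situation of (C2), $u$ is minimal on the $2$-cell $F$ at the initial vertex. Following a generator of $A_{F,u}$ along the two paths gives (C2).

The maps $\pi_v$ now define homomorphisms $A_Q\to B_Q$, which are bijective by Proposition~\ref{prop:free}. They glue to a local isomorphism $f:\sY(\cP,m)\to X$. By construction, $(m,f)$ is the only pair for which $f$ extends the chosen maps and restricts to isomorphisms $\sU(Q)\to X_Q$. By the same uniqueness over $k'$, the map $f_{k'}$ is the given isomorphism composed with some $\theta_g$. Both schemes are proper, so $f$ is finite \'etale. It has degree one along the closed fiber, hence everywhere.
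\end{proof}

\begin{corollary}\label{cor:artin}
Let $R\to R_1$ be a surjection of Artinian local rings, and let $X$ be a family over $R$. Every pair consisting of a cocycle $m_1$ over $R_1$ and an isomorphism $\sY(\cP,m_1)\to X_{R_1}$ lifts to $R$.
\end{corollary}

\begin{proof}
Let $X_Q\subset X$ be the open subscheme with the same points as $\sU(Q)$. It is invariant and affine. The degree $0$ part of its ring is flat over $R$ with reduction $R_1$, so it equals $R$. The given maps $T_{R_1}\to X_v$ lift to $R$, because units lift. Apply Proposition~\ref{prop:recognize} over $R$, and its uniqueness statement over $R_1$.
\end{proof}

\begin{proof}[Proof of part {\bf(v)} of the Main Theorem]
By a limit argument, we may assume that $(R,\fm)$ is the henselization of a finitely generated ring at a prime. Corollary~\ref{cor:artin} gives compatible lifts over all the rings $R/\fm^j$. These define a cocycle $\widehat m$ over $\widehat R$, and an isomorphism between the formal completions of $Y=\sY(\cP,\widehat m)$ and $X_{\widehat R}$. Both schemes are proper, so this comes from an isomorphism $f:Y\to X_{\widehat R}$ \cite[III, 5.4.1]{EGA}.

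To see that $f$ is equivariant, consider the closed subscheme of $T\times Y$ on which $f(sy)=sf(y)$. Its equations lie in $\mathcal O_Y[M]$, and their coefficients generate a coherent ideal contained in every $\fm^j\mathcal O_Y$. This ideal vanishes along the closed fiber by Krull's intersection theorem, and hence everywhere.

The functor of pairs (cocycle, equivariant isomorphism) on $R$-algebras commutes with filtered colimits. By Artin approximation \cite[Theorem 1.12]{Art69}, every $\widehat R$-point of such a functor is congruent modulo $\fm$ to an $R$-point. This gives the required lift.
\end{proof}

\subsection{Strict cocycles}

Let $A$ be an $M$-graded ring with $A_0$ local. The sum of all proper graded ideals of $A$ is proper. So $\Spec A$ has a smallest nonempty invariant closed subset, and no smaller invariant open subset contains it.

Now let $m$ be strict over a local ring. For $\sU(Q)$, this closed subset is an orbit $O_Q$ of the closed fiber, and $\sU(Q)$ is the smallest invariant open subset of $\sY(\cP,m)$ containing $O_Q$. The clusters of the closed fiber are single vertices. The orbit $O_Q$ lies on the component of $v$ exactly when $v\in Q$, and it is then the orbit of $\cone_vQ$. Thus $Q\mapsto O_Q$ is a bijection from cells to orbits, which reverses the closure order. The cone $\sigma_{Q,v}$ is the weight cone of the component through $O_v$ in the closed fiber of $\sU(Q)$. In particular, the closed fiber determines $\cP$ up to equivalence.

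\begin{proposition}\label{prop:iso}
Let $m$ and $m'$ be strict cocycles on $\cP$ and $\cP'$ over a local ring $R$. Every isomorphism $f:\sY(\cP,m)\to\sY(\cP',m')$ induces an equivalence $\cP\to\cP'$. After identifying the two complexes, $f=\theta_g$ for a unique $g\in T(R)^V$ with $g\cdot m=m'$.
\end{proposition}

\begin{proof}
By the discussion above, $f$ induces an equivalence and matches the open sets $\sU(Q)$. On $\sU(v)$ it is translation by some $g_v^{-1}$. The uniqueness in Proposition~\ref{prop:recognize} shows that $g\cdot m=m'$ and that $f\circ\theta_g^{-1}$ is the identity.
\end{proof}

\begin{proposition}\label{prop:closedfiber}
Let $X$ be a family over a local ring $R$ with residue field $k$. Suppose that $X_k$ is geometrically reduced and that some fiber is a toric variety with torus $T$. Then $X_k\cong\sY(\cP,m_0)$ for a complex $\cP$ and a strict cocycle $m_0$ over $k$.
\end{proposition}

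\begin{proof}
We first prove this over an extension of $k$. For that we may descend $X$ along a local homomorphism from a Noetherian local ring $R_0$. A fiber of the descended family, say over $\fq$, becomes toric over a finitely generated extension $L$ of $\kappa(\fq)$. Choose a discrete valuation ring $O$ with fraction field $L$ that dominates $R_0/\fq$ \cite[II, 7.1.7]{EGA}. If $\fq$ is maximal, take $O=L[[\varpi]]$ instead. The pullback to $O$ has normal generic fiber and reduced special fiber, so it is normal. By Mumford's classification and Example~\ref{ex:domain}, it is $\sY(\cP,m)$, with $V\subset N$ and $m_e(u)=\varpi^{\pair{u}{v'-v}}$ for a uniformizer $\varpi$. Hence $X_{k'}$ is the model of a strict cocycle over some algebraically closed field $k'\supset k$.

Let $\bar k\subset k'$ be the algebraic closure of $k$. Distinct orbits of $X_{\bar k}$ stay distinct over $k'$. So they are finite in number, cover $X_{\bar k}$, and correspond to the cells of $\cP$. The group $\operatorname{Aut}(\bar k/k)$ permutes them, preserving closures and weights. It therefore acts by equivalences of $\cP$, and so acts trivially by Lemma~\ref{lem:rigid}. It follows that each $\sU(Q)$ is the preimage of an open subset $X_Q\subset X_k$. This subset is invariant and affine with ring of invariants $k$, since these properties can be checked over $k'$. Apply Proposition~\ref{prop:recognize} over $k$.
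\end{proof}

\begin{proof}[Proof of part {\bf(iv)} of the Main Theorem]
Existence follows from Proposition~\ref{prop:closedfiber} and part (v). Uniqueness and the description of automorphisms follow from Proposition~\ref{prop:iso} and Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{General bases and examples}

\begin{corollary}\label{cor:global}
\leavevmode
\begin{itemize}
\item[\bf(i)] Let $X$ be a family with geometrically reduced fibers over a scheme $S$. Suppose that every point of $S$ is a specialization of a point whose fiber is toric with torus $T$. Then, \'etale locally on $S$, the family is pulled back from some $Z(\cP)$.
\item[\bf(ii)] Let $\mathfrak M$ be the stack of proper, flat, finitely presented algebraic spaces with a $T$-action whose geometric fibers are models of cocycles. Then $\mathfrak M$ is algebraic, and $\coprod_\cP Z(\cP)\to\mathfrak M$ is smooth and surjective.
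\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply the Main Theorem over the henselization of each local ring, and spread out.

For (ii), let $X$ be a proper, flat, finitely presented algebraic space with a $T$-action over an affine scheme $S$. It suffices to show that the functor $H$ of pairs consisting of a cocycle $m$ and an equivariant isomorphism $\sY(\cP,m)\to X$ is a smooth algebraic space over $S$. We may assume that $S$ is Noetherian. Without the equivariance condition, this functor is an algebraic space locally of finite type \cite[Tag 0D1C]{Stacks}. Equivariance is a closed condition, because $X$ is separated and the rings $B_Q[M]$ are free over the base. An algebraic space that is a nilpotent thickening of a scheme is a scheme. So Corollary~\ref{cor:artin} verifies the Artinian criterion for the smoothness of $H\to S$.
\end{proof}

\begin{example}[A deformation that valuation rings do not see]
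Let $v_1=(1,0)$, $v_2=(0,1)$ and $v_3=(-1,-1)$. Obtain $\cP$ by cutting the fan of $\PP^2$ along the triangle $v_1v_2v_3$. After acting by $T(R)^V$, a cocycle is given on the edge $0\to v_i$ by $u\mapsto t_i^{\pair{u}{v_i}}$. Condition (C2) then says that on $v_i\to v_{i+1}$ it is
\[
u\longmapsto\lambda_i^{\pair{u}{v_{i+1}}}\,t_i^{\pair{u}{v_{i+1}-v_i}},\qquad\text{where }\lambda_i\in R^\times\text{ and }t_{i+1}=\lambda_it_i .
\]
The remaining freedom replaces $t_i$ by $c_it_i$ and $\lambda_i$ by $c_{i+1}\lambda_i/c_i$, for units $c_i$. So $\lambda=\lambda_1\lambda_2\lambda_3$ is an invariant, and we are left with $t=t_1$ and the single equation $t(\lambda-1)=0$. Over $R=k[[t]][\epsilon]/(\epsilon^2,t\epsilon)$, the values $\lambda=1$ and $\lambda=1+\epsilon$ give non-isomorphic degenerations of $\PP^2$. They become isomorphic over every reduced $R$-algebra.
\end{example}

\begin{example}[The henselian hypothesis is needed]\label{ex:hensel}
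For $n=1$, a cocycle is a list of edge parameters, and omitting a unit from the list does not change the model. Let $R'$ be the semilocal ring of $\Spec k[s,t]$ at $p_1=(0,0)$ and $p_2=(1,0)$. Let $Y\subset(\PP^1_{R'})^4$ be the model of $(s-1,t,s)$. Both closed fibers are chains of three lines. Identifying them equivariantly gives a family $X$ over the local domain $R=\{f\in R':f(p_1)=f(p_2)\}$, with $X_{R'}\cong Y$ \cite[Th\'eor\`emes 2.2 and 5.4]{Fer03}. Its fibers are geometrically reduced, and its generic fiber is $\PP^1$.

Suppose that $X$ were the model of a cocycle over $R$. We could take it to be a strict list $(\tau_1,\tau_2)$. By Proposition~\ref{prop:iso}, $\tau_1$ would be a unit times $t$ at $p_1$, and a unit times $s-1$ at $p_2$. These conditions are incompatible at the prime $(t)$.
\end{example}

\section{Models over normal domains}

In this section $(R,\fm,k)$ is a normal local domain with fraction field $K$. Let $\widetilde R$ be its integral closure in an algebraic closure $\overline K$, and let $R'$ be the localization of $\widetilde R$ at a maximal ideal. The group $\operatorname{Aut}(\overline K/K)$ is transitive on these maximal ideals, so $R'\cap K=R$. Hence $\Gamma_\QQ$ embeds, with the induced order, in $\Gamma'=\overline K^\times/R'^\times$.

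\subsection{Models associated to $\Gamma$-rational complexes}\label{ssec:gamma}

Let $(\cP,w)$ be a $\Gamma$-rational complex. Choose $d\ge1$ and points $z_v\in T(K)$ with $\nu(z_v)=d\,w(v)$. Choose $w_v\in T(\overline K)$ with $w_v^d=z_v$. For $a\in K$,
\begin{equation}\label{eq:root}
a\in I(\pair{u}{w(v)})\iff a^d\chi^u(z_v)\in R\iff a\chi^u(w_v)\in\widetilde R .
\end{equation}
The points $m_e=w_{v'}/w_v$ define a cocycle over $\widetilde R$, which is strict over $R'$. View its tilted algebras $\widetilde B_Q$ inside $\overline K[M]$ as in Example~\ref{ex:domain}, so that $x_v^u=\chi^u(w_v)^{-1}\chi^u$. By \eqref{eq:root},
\[
R[M]^Q=\widetilde B_Q\cap K[M],
\]
and its part of degree $u\in\sigma_{Q,v}$ is $I(\pair{u}{w(v)})\chi^u$.

The ring $\widetilde B_Q$ is the intersection of $\overline K[\omega_Q\cap M]$ with the rings $\widetilde B_v\cong\widetilde R[M]$. So it is normal, and hence so is $R[M]^Q$. Since $(x_v^u)^d\in R[M]^Q$, the ring $\widetilde B_Q$ is the integral closure of $R[M]^Q$ in $\overline K(M)$. For a face $F$ of $Q$ with vertex $v$, Lemma~\ref{lem:face} shows that $R[M]^F$ is obtained from $R[M]^Q$ by inverting $(x_v^{u_F})^d$.

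All these rings have fraction field $K(M)$, on which every zigzag acts as the identity. So their spectra glue to a normal integral scheme $\sY(\cP,w)$. The open sets $W_z$ of this gluing pull back to those of $\sY(\cP,m)$. Hence $\sY(\cP,m)$ is the normalization of $\sY(\cP,w)$ in $\overline K(M)$, compatibly with the charts.

\begin{proof}[Proof of parts {\bf(i)} and {\bf(ii)} of Theorem~\ref{thm:normal}]
The map $\sY(\cP,m)\to\sY(\cP,w)$ is integral and surjective. Its source is separated and universally closed over $R$ by Theorem~\ref{thm:proper}, and therefore so is its target \cite[Tag 09MQ]{Stacks}.

If $R[M]^v$ is a finitely generated algebra, then its graded pieces are finitely generated modules. Conversely, $\sigma_{Q,v}\cap M$ is a finite union of translates of $\sigma_{Q,v}\cap dM$. So $R[M]^Q$ is generated by finitely many of the elements $(x_v^u)^d$ together with finitely many graded pieces. A nonzero finitely generated submodule of $K$ is flat exactly when it is principal. This proves (i).

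For (ii), choose a prime $\widetilde\fp\subset\widetilde R$ over $\fp$. We have $t_e\notin\widetilde\fp$ exactly when $\ell_e$ vanishes over $\Gamma_\fp$. So the clusters do not depend on $\widetilde\fp$, and $w_\fp$ is constant on each. If $w_\fp(v)=w_\fp(v')$, then the charts of $v$ and $v'$ have the same ring over $R_\fp$. They coincide over $R_\fp$ by separatedness, so $v$ and $v'$ lie in one cluster. Thus the clusters are the fibers of $w_\fp$. The charts of vertices in different clusters are disjoint over $\fp$, since this holds in $\sY(\cP,m)$.

Consider the graded homomorphism
\[
\rho:R[M]^Q\otimes\kappa(\fp)\longrightarrow\widetilde B_Q\otimes\kappa(\widetilde\fp),
\]
whose target is reduced. A nonzero element of degree $u\in\sigma_{Q,v}$ is represented by $a\chi^u$, where $\nu(a)+\pair{u}{w_\fp(v)}\ge0$ over $\Gamma_\fp$. If the left side is nonzero, the $d$-th power of the element vanishes. If it is zero, the element has nonzero image under $\rho$, and this case occurs precisely in the degrees $u\in M_{w_\fp(v)}$. So $\ker\rho$ is the nilradical.

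By Lemma~\ref{lem:affinefiber}, the reduced fiber of the chart of $Q$ has one component for each cluster $C=w_\fp^{-1}(x)$ meeting $Q$. For $v\in Q\cap C$, its ring is the subring $\kappa(\fp)[\omega_{Q,Q\cap C}\cap M_x]$ of $(R[M]^v\otimes\kappa(\fp))_{\mathrm{red}}\cong\kappa(\fp)[M_x]$. These charts glue to the stated toric variety. If every $M_x$ equals $M$, then $\rho$ is injective. If $\sY(\cP,w)$ is proper and $u\notin M_{w_\fp(v)}$, then the degree $u$ part of $R[M]^v\otimes\kappa(\fp)$ is nonzero by Nakayama's lemma, and it consists of nilpotents.
\end{proof}

\begin{remark}\label{rem:FR}
Let $R$ be a valuation ring, and let $G\supset\Gamma$ be a nontrivial divisible ordered group. Let $\Pi$ be a finite complete complex of pointed $\Gamma$-rational polyhedra in $N\otimes G$, such as the complex $\rec_0(\Sigma)$ that defines $\sY(\Sigma)$ in \cite{FR16}. Fix the integer normals of inequalities defining its cells. The statement that some choice of constants gives a complete complex with the same face poset, and with the same inequalities tight at each vertex, is first order. The theory of nontrivial divisible ordered groups is complete and has quantifier elimination \cite[Section 3.1]{Mar02}. So rational constants can be chosen, and they define a complex $\cP$ in $N_\RR$. The vertices of $\Pi$ give a map $w$, and the model of $\Pi$ is $\sY(\cP,w)$. The points of $w_\fp(V)$ are the vertices of the recession complex at $\fp$. This recovers Theorem~\ref{thm:FR}.

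The finiteness condition is necessary, as was known in rank one \cite{GS15,Fri19}. For example, let $\Gamma=\ZZ^2$ with the lexicographic order, let $n=1$, and take the single vertex $\gamma=(\frac12,0)$. There is no least element of $\Gamma$ above $-\gamma$. So $I(\gamma)$ is not finitely generated, and the model is not proper.
\end{remark}

\subsection{Invariant affine charts and the converse}

The next lemma adapts Sumihiro's argument \cite{Sum74} to our bases.

\begin{lemma}\label{lem:sumihiro}
Let $X$ be an excellent Noetherian scheme that is normal, integral and separated. If $T$ acts on $X$, then every point has an invariant affine open neighborhood.
\end{lemma}

\begin{proof}
Let $W$ be an affine open neighborhood of $x$, and replace $X$ by the open set $T\cdot W$. The complement $D=X\smallsetminus W$ has pure codimension one. On the regular locus $X_{\mathrm{reg}}$, which is open and invariant, it defines a line bundle $\mathcal L$ with a section $s$.

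Since $\Pic(T\times X_{\mathrm{reg}})=\Pic(X_{\mathrm{reg}})$, the pullbacks of $\mathcal L$ by the action and by the projection are isomorphic. Choose an isomorphism that is the identity over $1\in T$. Its failure to be a linearization is a unit on $T\times T\times X_{\mathrm{reg}}$, hence a character times a unit on $X_{\mathrm{reg}}$. This unit is $1$ when either torus coordinate is $1$, so it is $1$. Thus $\mathcal L$ is linearized, and $s$ is a finite sum of eigensections $s_u$. By normality the functions $s_u/s$ are regular on $W$. Their sum is $1$, so one of them is a unit at $x$.

Let $X'$ be the complement of the closure of the zero divisor of this $s_u$. It is an invariant neighborhood of $x$. The function $h=s/s_u$ is regular on $X'$, and $X'_h=X'\cap W$ is quasi-affine. So the equivariant map $q:X'\to\Spec\mathcal O(X')$ is an isomorphism over the open set $q(X'_h)$. By faithfully flat descent along the action map, it is an isomorphism over $T\cdot q(X'_h)$. The preimage of this set is $X'$, so $q$ is an open immersion. The complement of its image is defined by a graded ideal. Inverting a homogeneous element of this ideal that does not vanish at $x$ gives the required neighborhood.
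\end{proof}

\begin{lemma}\label{lem:charts}
Let $X$ be a family over a local ring $S$ whose closed fiber is the model of a strict cocycle on $\cP$. Suppose that $X$ is covered by invariant open sets $\Spec A$ with $A_0=S$. Then $X\cong\sY(\cP,m)$ for a strict $m$, and each of these open sets is some $\sU(Q)$.
\end{lemma}

\begin{proof}
The smallest nonempty invariant closed subset of such a $\Spec A$ is an orbit $O_Q$ of the closed fiber. So $\Spec A$ is the smallest invariant open subset $X_Q$ containing $O_Q$, and its closed fiber is $\sU(Q)$. The modules $A_u$ are free of rank at most one. Let $F$ be a face of $Q$, and let $x$ generate $A_{u_F}$. By Nakayama's lemma $x^j$ generates $A_{ju_F}$, so $A[1/x]_0=S$. Thus $X_F=\Spec A[1/x]$ is an open set of the same kind. Since the given sets cover the closed fiber, we obtain $X_Q$ for every cell $Q$. They are nested by minimality, so Proposition~\ref{prop:recognize} applies.
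\end{proof}

\begin{proof}[Proof of part {\bf(iii)} of Theorem~\ref{thm:normal}]
Recall that a flat algebra of finite type over a domain is finitely presented \cite[Corollaire 3.4.7]{RG71}. In Steps 1 to 3, assume that $R$ is essentially of finite type over $\ZZ$. Then the normalization $X^\nu$ is finite over $X$, and $T$ acts on it. Call an invariant affine open subset of $X^\nu$ a \emph{chart} if it meets the closed fiber. Charts cover $X^\nu$, by Lemma~\ref{lem:sumihiro} and properness. The ring $B$ of a chart is a graded subring of $K[M]$, with $B\otimes K=K[\omega\cap M]$ for a rational cone $\omega$.

\smallskip\noindent\emph{Step 1: every chart has $B_0=R$.}
Choose a discrete valuation ring $O$, essentially of finite type over $\ZZ$, that dominates $R$. By flatness, $X_O$ is integral. Its normalization is one of Mumford's models. Therefore the geometric closed fiber of $X$ has finitely many orbits, and so does that of $X^\nu$. It follows that $B_0\otimes k$ is nonzero and has finitely many primes. As $R$ is normal and $B_0\subset K$ is of finite type, Zariski's main theorem gives $B_0=R$.

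\smallskip\noindent\emph{Step 2: normalization over $\widetilde R$.}
Suppose that $b\in B_u$ is not nilpotent in $B\otimes k$. Step 1 for $B[1/b]$ shows that $B_u=Rb$. The minimal primes of $B\otimes k$ are graded. Let $S_1,\dots,S_r$ be the weight monoids of the quotients by them, and let $\tau_j$ be the cone spanned by $S_j$. For $u,u'\in S_j$, the modules $B_u$ and $B_{u'}$ are then principal, and $B_uB_{u'}=B_{u+u'}$.

The cones $\tau_j$ cover $\omega$. Indeed, for nonzero $u\in\omega\cap M$, the algebra $\bigoplus_{i\ge0}B_{iu}\otimes k$ is finitely generated. It is nonzero in every degree by Nakayama's lemma, so it has a non-nilpotent homogeneous element of positive degree.

Choose $d$ with $d(\tau_j\cap M)\subset S_j$ for all $j$, and write $B_{du}=Ra_u\chi^{du}$ for $u\in\omega\cap M$. Up to units, $u\mapsto a_u$ is multiplicative on each $\tau_j\cap M$. The integral closure $\widetilde B$ of $B$ in $\overline K(M)$ is a graded subring of $\overline K[\omega\cap M]$. A homogeneous equation of integral dependence for $(c\chi^u)^d$ shows that $c\chi^u\in\widetilde B$ exactly when $c^d/a_u\in\widetilde R$. Hence
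\[
\widetilde B=\bigoplus_{u\in\omega\cap M}\widetilde R\,a_u^{1/d}\chi^u .
\]
This algebra is free over $\widetilde R$, and it is finitely generated by Gordan's lemma. Its geometric fibers are reduced, since nilradicals are graded and the powers of a generator of $\widetilde B_u$ are again generators.

\smallskip\noindent\emph{Step 3: the complex.}
By Step 2, the normalization of $X$ in $\overline K(M)$ is finite over $X_{\widetilde R}$. Its base change $X'$ to $R'$ is a family with geometrically reduced fibers and toric generic fiber. Proposition~\ref{prop:closedfiber} and Lemma~\ref{lem:charts} give $X'\cong\sY(\cP,m)$ with $m$ strict, and each chart $\Spec B$ pulls back to some $\sU(Q)$. All maximal cells occur in this way.

On the generic fiber, $\iota_v$ is translation by a point $w_v\in T(\overline K)$. Let $w(v)$ be its class in $N\otimes\Gamma'$. Comparing generators in degree $u\in\sigma_{Q,v}$ gives $d\pair{u}{w(v)}=-\nu(a_u)$. Since $\sigma_{Q,v}$ spans $M_\RR$, we get $w(v)\in N\otimes\Gamma_\QQ$. By \eqref{eq:translate} we have $m_e=w_{v'}/w_v$, so $w(v')-w(v)=n_e\otimes\ell_e$, where $\ell_e>0$ is the class of $t_e$. Thus $(\cP,w)$ is a $\Gamma$-rational complex. Since $B$ is normal, $B=\widetilde B\cap K[M]$, and by \eqref{eq:root} this is $R[M]^Q$. Both $X^\nu$ and $\sY(\cP,w)$ are separated, so they are isomorphic.

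\smallskip\noindent\emph{Step 4: general $R$, and uniqueness.}
In general, $X$ and its open orbit descend to a family $X_0$ over a normal local subring $R_0$, essentially of finite type over $\ZZ$ and dominated by $R$. We have $X_0^\nu\cong\sY(\cP,w_0)$. Let $w$ be the image of $w_0$ over $\Gamma$. Edge lengths stay positive, because $R_0\to R$ is local. Taking $d$-th powers of homogeneous elements, with $d$ as in Section~\ref{ssec:gamma}, shows that $R[M]^Q$ is integral over $R_0[M]^Q\otimes_{R_0}R$. The composite
\[
\sY(\cP,w)\longrightarrow\sY(\cP,w_0)\otimes_{R_0}R\longrightarrow X
\]
is therefore integral and birational with normal source. So it is the normalization.

Finally, suppose that $\sY(\cP,w)\cong\sY(\cP',w')$ by a map that is the identity on $T_K$. Normalize in $\overline K(M)$ and pass to $R'$. Proposition~\ref{prop:iso} gives an equivalence $\cP\to\cP'$ under which corresponding vertices have the same chart. The chart of $v$, as a subring of $\overline K[M]$, determines $w(v)\in N\otimes\Gamma'$. Hence $w=w'$.
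\end{proof}

\begin{thebibliography}{KKMS}

\bibitem[Ale02]{Ale02} V.~Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, Ann. of Math. 155 (2002), 611--708.

\bibitem[Alt97]{Alt97} K.~Altmann, \emph{The versal deformation of an isolated toric Gorenstein singularity}, Invent. Math. 128 (1997), 443--479.

\bibitem[Art69]{Art69} M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969), 23--58.

\bibitem[AM16]{AM16} K.~Ascher and S.~Molcho, \emph{Logarithmic stable toric varieties and their moduli}, Algebr. Geom. 3 (2016); arXiv:1412.3766.

\bibitem[BPS14]{BPS14} J.~I. Burgos Gil, P.~Philippon and M.~Sombra, \emph{Arithmetic geometry of toric varieties. Metrics, measures and heights}, Ast\'erisque 360 (2014).

\bibitem[CP13]{CP13} O.~Chuvashova and N.~Pechenkin, \emph{The moduli stack of affine stable toric varieties}, arXiv:1302.0930.

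\bibitem[EGA]{EGA} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II--IV}, Publ. Math. IH\'ES (1961--1967).

\bibitem[Fer03]{Fer03} D.~Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France 131 (2003), 553--585.

\bibitem[FR16]{FR16} T.~Foster and D.~Ranganathan, \emph{Degenerations of toric varieties over valuation rings}, Bull. Lond. Math. Soc. 48 (2016); arXiv:1508.04057.

\bibitem[Fri19]{Fri19} N.~Friedenberg, \emph{Normal completions of toric varieties over rank one valuation rings and completions of $\Gamma$-admissible fans}, arXiv:1908.00064.

\bibitem[GrS06]{GrS06} M.~Gross and B.~Siebert, \emph{Mirror symmetry via logarithmic degeneration data I}, J. Differential Geom. 72 (2006), 169--338.

\bibitem[Gub13]{Gub13} W.~Gubler, \emph{A guide to tropicalizations}, Contemp. Math. 589 (2013), 125--189.

\bibitem[GS15]{GS15} W.~Gubler and A.~Soto, \emph{Classification of normal toric varieties over a valuation ring of rank one}, Doc. Math. 20 (2015), 171--198.

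\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[Mar02]{Mar02} D.~Marker, \emph{Model theory: an introduction}, Grad. Texts in Math. 217, Springer, 2002.

\bibitem[Ols08]{Ols08} M.~Olsson, \emph{Compactifying moduli spaces for abelian varieties}, Lecture Notes in Math. 1958, Springer, 2008.

\bibitem[RG71]{RG71} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Sum74]{Sum74} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974), 1--28.

\end{thebibliography}

\end{document}
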